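# Multifinger selection theory in the Saffman-Taylor problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Saffman-Taylor problem with small nonzero surface tension $d_0$ has stationary solutions made of any number $N$ of *unequal* fingers. Each finger carries an integer $n_j$, and every sequence of large, comparable integers occurs. The filling fraction obeys $(2\lambda-1)^{3/4}\simeq\sqrt{d_0}\sum_j(n_j+\frac47)$. At fixed integers the relative widths generically depart from $1/N$ as $d_0^{2/(3N)}$. No symmetry of the fingers is assumed, and any number of them can be placed between rigid walls. For $N=2$ this establishes, at large mode numbers, the states predicted by Magdaleno and Casademunt, and corrects their condition for the relative width by a factor of two.

PACS numbers: 47.54.-r, 47.20.Ma, 47.15.gp

---

The finger of air that penetrates a viscous liquid in a Hele-Shaw channel is the standard example of pattern selection [1]. Without surface tension it may have any width. Numerical work [2] and asymptotics beyond all orders [3,4] showed that surface tension leaves only a discrete set. Proofs came much later. Xie and Tanveer [5] constructed a single symmetric finger for each simple zero of a Stokes constant. Baroncini, García and García-Juárez [6] have recently obtained infinitely many branches of a single symmetric bubble. In both works one real condition fixes one parameter.

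Without surface tension there are also continua of multifinger states [7], and it matters for finger competition which of them survive [8]. Magdaleno and Casademunt [9] used a linearized WKB analysis to predict a discrete set of states with two unequal symmetric fingers. They stressed that this was not a proof, and they expected an extension to more fingers. We know of no proof that unequal fingers exist with surface tension, and of no spectrum for more than two.

Here we prove existence and find the spectrum for every $N$. As in Refs. [2,5], we first relax the problem at the tips. We then continue the solution to complex turning points, where the nonlinear inner problem of Ref. [4] appears. An asymmetric finger gives a complex solvability condition, as in Ref. [10]. The new task is to satisfy $N$ such conditions at once. We do so by building the zero surface tension solution from prescribed WKB periods and applying Brouwer's theorem. The result is stated in full after Eq. (22).

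We use the frame of the fingers, which move along the $x$ axis with speed $U=1/\lambda$. The period has length $2\pi$ and carries a flux $2\pi$. The parameter $d_0=\varepsilon^2$ is that of Ref. [9]: surface tension times squared gap, divided by $12U$ times the viscosity. The liquid is the image of the punctured unit disc under a conformal map $z(w)$, with $w=0$ far ahead. We allow the period vector to be $2\pi i e^{i\tau}$, so that an asymmetric array may drift sideways. For $\tau=0$, $\lambda$ is the filling fraction.

Write the complex potential in the laboratory frame as $U(h-\lambda\ln w)$, with $h$ analytic in the disc. In the moving frame it is $UW$, where $W=h-\lambda\ln w-z$. A stationary state must have $\operatorname{Im}W$ constant on each finger, and

$$\operatorname{Re}h=d_0\kappa\qquad\text{on } w=e^{i\phi},\tag{1}$$

where $\kappa$ is the curvature, positive at a convex tip.

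The condition on $W$ can be solved exactly. Take $w_1,\dots,w_N$ in the disc and set

$$P=\prod_i\frac{w-w_i}{1-\bar w_iw},\qquad m=\frac{1+P}{2\lambda},\qquad 2\lambda e^{-i\tau}=1+P(0),\qquad z=z_0+h,\qquad \frac{dz_0}{dw}=-\frac1{mw}.\tag{2}$$

The $N$ points $e^{i\phi_j}$ where $P=-1$ are the fjords. Finger $j$ is the arc $\phi_j<\phi<\phi_{j+1}$, on which $P=e^{2i\alpha}$ and $\alpha$ increases from $-\pi/2$ to $\pi/2$. We call $\alpha=0$ the tip.

Put $\rho=|m|=\cos\alpha/\lambda$ and $ds=d\phi/\rho$, with $s=0$ at the tip. On the arc $dz_0=-ie^{-i\alpha}ds$. Since $dW/dz_0=(P-1)/2$, the differential $dW=\sin\alpha\,ds$ is real, whatever $h$ is. For $h=0$ we obtain a zero surface tension solution with widths $\lambda(\phi_{j+1}-\phi_j)$. It is univalent in $\ln w$ because $\operatorname{Re}(1/m)>0$. In general

$$v=iw\frac{dh}{dw},\qquad k=\frac{dh}{dz_0}=imv,\qquad \kappa=\frac1{|1+k|}\Big(\alpha_s-\operatorname{Im}\frac{k_s}{1+k}\Big).\tag{3}$$

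Only Eq. (1) remains to be solved.

Let $n_1,\dots,n_N$ be positive integers with sum $M$. To obtain uniform statements it suffices to argue along an arbitrary sequence of data with

$$M\to\infty,\qquad \varepsilon M\to0,\qquad n_j/M\to\nu_j>0.\tag{4}$$

The symbol $o(1)$ refers to this limit, and $C,c$ are positive constants that do not change along the sequence.

We begin by placing the zeros $w_i$. They will be the turning points of the WKB exponent $\chi$, defined by

$$d\chi=-\frac{P^{3/4}}{\varepsilon}\,dz_0=\frac{P^{3/4}}{\varepsilon m}\frac{dw}{w}.\tag{5}$$

For small $w_i$ this is close to a polynomial model, whose periods can be prescribed by a gluing of the kind used for quadratic differentials [11].

Take complex numbers $L_j$ near $2\pi i\nu_j$. In the plane of a variable $F$, draw the periodic polygonal line with sides $L_1,\dots,L_N$. The region on its left, modulo $\sum L_j$, is a half-cylinder. Attach a horizontal half-strip to the right of each side. Between each half-strip and the next, insert a plane sector of angle $3\pi/2$.

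This flat surface has $N$ vertices of angle $7\pi/2$, one cylindrical end and one conical end. It is therefore conformally a $u$ plane, punctured at the cylindrical end $u=0$. The differential $(dF)^4$ is single valued. It has triple zeros at the vertices $u_j$, a fourth order pole at $0$, and a pole at infinity. After scaling and rotating $u$,

$$dF=q^{3/4}\frac{du}{u},\qquad q=\prod_i(u-u_i),\qquad F(u_{j+1})-F(u_j)=L_j,\tag{6}$$

and $\arg u\to2\pi(j-1)/N$ along half-strip $j$. On the cylinder and the half-strips we take the branch of $\ln q$ with $\arg q\to0$ along every half-strip. This is consistent, because a circuit out along one half-strip and back along the next encloses one zero.

Surfaces with nearby $L_j$ are related by piecewise affine maps of dilatation close to one, so the $u_j$ depend continuously on the $L_j$ [12]. The holomorphic map $(u_j)\mapsto(L_j)$ thus has a continuous right inverse. By invariance of domain it is locally injective, and hence locally biholomorphic. For $L_j=2\pi i\nu_j$ the residue $q(0)^{3/4}$ equals one. By continuity from the case of equal $\nu_j$, where $q=u^N+1$, we then have $\ln q(0)=0$.

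Now put $w_i=ru_i$ with $r=(\varepsilon M)^{4/(3N)}$. For finger $j$, let the subscripts $-$ and $+$ refer to $w_j$ and $w_{j+1}$. Let $E_\pm$ be the values of $w\,dP/dw$ there. Near these points

$$\chi-\chi_\pm\sim\frac{8\lambda}{7\varepsilon E_\pm}P^{7/4},\tag{7}$$

and this relation, read inside half-strip $j$, fixes $\arg E_\pm$. We define $\zeta_j$ by

$$\chi_+-\chi_--\frac1{14}\ln\frac{E_+}{E_-}=2\pi i\Big(n_j+\frac12+\zeta_j\Big),\qquad j=1,\dots,N.\tag{8}$$

Divided by $M$, the left sides converge to the $L_j$, together with their first derivatives in $u_i$ and $\bar u_i$. By the inverse function theorem, each $\zeta$ with all $|\zeta_j|\le\frac14$ determines a function $P$, continuously in $\zeta$. Moreover $P\to w^N$ and $\lambda\to\frac12$. All estimates below are uniform in $\zeta$.

We next relax Eq. (1) by adding on each finger an external pressure concentrated at the tip,

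$$G=\varepsilon\,g\Big(\frac{\tan\alpha}{\varepsilon}\Big),\qquad g(\sigma)=\frac{\beta_1}{1+|\sigma|}+\frac{\beta_2\,\sigma}{(1+|\sigma|)^2}.\tag{9}$$

Each finger has its own real pair $\beta=(\beta_1,\beta_2)$. We shall need

$$\ell(\beta)=\int_{-\infty}^{\infty}e^{i\sigma/N}dg(\sigma)=\ell_2\beta_2-i\ell_1\beta_1 .\tag{10}$$

Writing $(1+\sigma)^{-1}$ and $(1+\sigma)^{-2}$ as Laplace integrals shows that $\ell_1,\ell_2>0$. Hence $\ell:\mathbb R^2\to\mathbb C$ is invertible. We claim the following.

*There are multipliers $\beta$, continuous in $\zeta$, and an analytic $h$ such that $\operatorname{Re}h=d_0\kappa+G$ and*

$$|h|+|k|\le C\varepsilon^2\ \text{ in the disc},\qquad |k_s|\le C\varepsilon^{7/4}\ \text{ on the arcs},\qquad|\beta|\le C\varepsilon^3.\tag{11}$$

To prove it, write $\kappa=\alpha_s-\operatorname{Im}k_s+\kappa_2$ and differentiate in $\phi$:

$$\operatorname{Re}\mathcal Mv-G_\phi=d_0\,\partial_\phi(\alpha_s+\kappa_2),\qquad \mathcal Mf=f+d_0\,\partial_\phi\partial_s(mf).\tag{12}$$

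Let $\|\cdot\|$ be the norm of $L^2(d\phi)$ and let $\|f\|_\varepsilon=\sum_{l=0}^2\|(\varepsilon\partial_s)^lf\|$. Let $\Pi$ be the projection onto positive frequencies. We seek $v=\Pi v$. Sobolev's inequality for $\rho^{1/2}v$ in the variable $s$ gives

$$|k|+\varepsilon|k_s|\le C\varepsilon^{-1/2}\rho^{1/2}\|v\|_\varepsilon.\tag{13}$$

The operator $\Pi$ almost commutes with $\mathcal M$. Indeed, let $B(\phi)$ be smooth on each closed arc and vanish to order $l=1$ or $2$ at the fjords. Integrate by parts $l$ times in the kernel of $[\Pi,B]\partial_\phi^l$. The result is bounded, except for nearby points on opposite sides of a fjord, where it is $O(1/|\phi-\phi'|)$. By Hilbert's inequality the operator is bounded on $L^2$. This computation applies to functions supported away from the fjords, which are dense. Since $\partial_s=\rho\partial_\phi$, it follows that $[\Pi,\partial_s]$ and $[\Pi,\partial_s^2]$ are bounded, and that $[\Pi,\mathcal M]$ has norm $O(\varepsilon^2)$.

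Let $f$ be real with zero mean, and put $\tilde f=f+G_\phi$ and $\omega=e^{-i\alpha/2}$. On each arc we solve

$$(\varepsilon\partial_s\mp i\omega)f_\pm=\frac{\rho\tilde f}{2i\omega}.$$

Note that $\operatorname{Re}(i\omega)=\sin(\alpha/2)$ has the sign of $s$. We integrate $f_-$ outwards from the value $0$ at the tip, and $f_+$ inwards from the two tails. Both kernels are bounded by $C\varepsilon^{-1}\exp[-c\min(|s-s'|,|s-s'|^2)/\varepsilon]$, and $\rho_s/\rho$ is bounded. Young's inequality therefore gives $\|f_\pm/\rho\|\le C\varepsilon^{-1/2}\|\tilde f\|$.

The two halves of $f_+$ agree at the tip if and only if

$$\int\tilde f\,\omega^{-1}\exp\Big(-\frac i\varepsilon\int_0^s\omega\,ds'\Big)d\phi=0 .$$

The contribution of $f$ is at most $C\varepsilon^{1/4}\|f\|$. Since $\alpha_s\to N$ at the tip, dominated convergence shows that $G_\phi$ contributes $\varepsilon[\overline{\ell(\beta)}+o(|\beta|)]$. The condition thus determines $\beta$, with $|\beta|\le C\varepsilon^{-3/4}\|f\|$. As $\|G_\phi\|\le C\varepsilon^{1/2}|\beta|$, we also have $\|\tilde f\|\le C\varepsilon^{-1/4}\|f\|$.

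For $\hat f=(f_+-f_-)/m$ a direct computation gives

$$\mathcal M\hat f=\tilde f+i\varepsilon\omega_s\frac{f_++f_-}{\rho},\qquad\|\hat f\|_\varepsilon\le C\varepsilon^{-3/4}\|f\|.$$

Since $2\operatorname{Re}\Pi\tilde f=\tilde f$, the function $v=2\Pi\hat f$ satisfies $\operatorname{Re}\mathcal Mv-G_\phi=f$ up to an error of norm $C\varepsilon^{1/4}\|f\|$. The error is real, and has zero mean by Eq. (13). A Neumann series now yields an exact right inverse $f\mapsto(v,\beta)$, with $\|v\|_\varepsilon+|\beta|\le C\varepsilon^{-3/4}\|f\|$.

The term $d_0\partial_\phi\kappa_2$ is $d_0/\rho$ times a sum of terms of the types $k$, $k_s$, $kk_{ss}$ and $k_s^2$, with smooth bounded coefficients. By Eq. (13), its Lipschitz constant on the ball $\|v\|_\varepsilon\le C\varepsilon^2$ is $O(\varepsilon)$. The first approximation $v_1=2d_0\Pi\,\partial_\phi\alpha_s$ has $\|\partial_s^lv_1\|\le C\varepsilon^2$ for $l\le2$, and leaves a residual $O(\varepsilon^4)$ in Eq. (12). The contraction principle gives a solution with $\|v-v_1\|_\varepsilon+|\beta|\le C\varepsilon^{13/4}$.

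Apply Eq. (13) to $v-v_1$, and its version with $\varepsilon=1$ to $v_1$. With the maximum principle this proves the bounds on $k$. The function $h$ is continuous on the closed disc, and varies by at most $C\|v\|$. Since $\kappa$ and $G$ vanish at the fjords, $\operatorname{Re}h-d_0\kappa-G$ is the same constant on all arcs, and we absorb it in $h$. Finally, using $\alpha$ as coordinate puts all the operators on fixed spaces, where they depend continuously on $P$. This proves the claim.

The map $z_0+h$ is univalent. Nearby points of the unperturbed liquid stay distinct because $k$ is small, and distant points because $h$ is small. If all $\beta$ vanish, Eq. (1) and the boundary regularity of conformal maps make the interface smooth. It remains to choose $\zeta$ so that they do.

For this purpose we continue the interface equation into the liquid. Let $t=P^{-1/2}(1+k)/|1+k|$ be the unit normal. Along the interface $dt/dz=\kappa$ and $d\bar z/dz=-t^{-2}$. Differentiating $\operatorname{Re}(z+W)=d_0\kappa+G$, we find

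$$2d_0\,t_{zz}=Q-t^{-2},\qquad Q=\frac{P+k}{1+k}-2G_z .\tag{14}$$

Since $\tan\alpha=i(1-P)/(1+P)$, the function $G$ has a rational continuation $G^\pm$ from each half $\pm s>0$ of the finger. With $h$ regarded as known, Eq. (14) is an ordinary differential equation with analytic coefficients.

We must specify where to solve it. Fix a finger $j$, and rescale the model so that $q=\prod(w-w_i)$ and $dF=q^{3/4}dw/w$. Normalize $F_-=0$ and put $X=\varepsilon(\chi-\chi_-)$.

The region where both $|\arg(F-F_\pm)|\le3\pi/4$ is a chart of the glued surface. It consists of half-strip $j$, half of each adjacent sector, and a triangle of the cylinder. In it $q$ behaves as $(F-F_\pm)^{4/7}$ at the two vertices and as $F^{4/3}$ at infinity, and has no other zero. With $\Delta=\min|F-F_\pm|$, scaling gives

$$|q|\ge c\Delta^{4/3},\qquad|\partial_F^l\ln q|\le C\Delta^{-l},\quad l=1,2.$$

On the part of the chart where $|w|\le1$ we have $P=(3NF/4)^{4/3}+o(1)$. Remove from this part two small fixed discs around the limiting positions of the fjords, $F=(4/3N)e^{\pm3\pi i/4}$, and call the rest $\mathcal K$. On $\mathcal K$, $|1+P|\ge c$ and

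$$\frac{dX}{dF}=\frac{2\lambda\prod_i(1-\bar w_iw)^{-3/4}}{1+P},\qquad X=\int_0^F\frac{dF'}{1+(3NF'/4)^{4/3}}+o(1).$$

This determines the image of $\partial\mathcal K$. On the four straight sides $P$ is small or nearly real, so their directions change by $o(1)$. The circular cuts are sent as far as we please in the directions $\pm3\pi/4$. The finger is sent to the curve $dX=ie^{i\alpha/2}ds$. This curve is strictly convex and has asymptotic directions $\pm3\pi/4$. Its rightmost point is the tip, where $X$ tends to a positive number.

Let $\chi_T$ be the value of $\chi$ at the tip. Let $R$ be a large constant and put $e_\pm=\chi_\pm+R$. Let $a_\pm$ be the points of the curve where $\arg(\chi-\chi_\pm)=\pm5\pi/8$, and put $a_0=\frac12(\chi_++\chi_-)-\frac14|\chi_+-\chi_-|$. We define $A_\pm$ as the convex hull of $e_\pm$ and the piece of curve from $\chi_T$ to $a_\pm$. We define $A_0$ as the convex quadrilateral with vertices $a_0,e_-,\chi_T,e_+$.

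The image of $\partial\mathcal K$ winds once around the interior points of these three sets. By the argument principle, $w$ is an analytic function of $\chi$ on them. There the distance $\delta=\min|\chi-\chi_\pm|$ satisfies $R/2\le\delta\le C/\varepsilon$. Since $dX/dF$ is bounded, $\varepsilon\delta\le C\Delta$. With $b=d\ln P/d\chi$ we conclude that

$$|P|\ge c(\varepsilon\delta)^{4/3},\qquad|b|\le C\delta^{-1},\qquad|b_\chi|\le C\delta^{-2},\tag{15}$$

with constants independent of $R$.

In Eq. (14) we use $G^\pm$ on $A_\pm$ and $G=0$ on $A_0$. Near the tip $\sigma=\tan\alpha/\varepsilon\sim-iN(\chi-\chi_T)$, so the pole of $G^\pm$ stays a fixed distance from $A_\pm$, and $|G_z|\le C|\beta|$. Equations (11) and (15) then give $|Q/P-1|\le C(\varepsilon\delta)^{2/3}\delta^{-2}$.

The substitution $t=P^{-1/2}(1+y)$, $t_z=-\varepsilon^{-1}P^{1/4}(\eta-b/2)$ turns Eq. (14) into

$$\begin{aligned}y_\chi&=\eta+\tfrac12by+k(\eta-\tfrac12b),\\ \eta_\chi&=\tfrac12(1+k)\big[Q/P-(1+y)^{-2}\big]-\tfrac14b\eta+\tfrac12b_\chi+\tfrac18b^2 .\end{aligned}\tag{16}$$

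On the interface $y=(1+k)/|1+k|-1$ and $\eta=-\varepsilon P^{-1/4}(\kappa-\alpha_s)$. Both are $O(\varepsilon^2)$ for the relaxed solution. Let $y_T$ be its value of $y$ at the tip.

For $Y_{1,2}=y\pm\eta$ the system reads $Y_1'=Y_1+\Gamma_1$, $Y_2'=-Y_2+\Gamma_2$. The remainders $\Gamma_{1,2}$ are $O(\delta^{-2})$ at $Y=0$, and have Lipschitz constant $O(\delta^{-1})$ for $|Y|\le\delta^{-1}$. On each of the three sets, with $a$ its point $a_\pm$ or $a_0$, we solve

$$\begin{aligned}Y_2(\chi)&=e^{a-\chi}Y_2(a)+\int_a^\chi e^{\chi'-\chi}\Gamma_2\,d\chi',\\ Y_1(\chi)&=e^{\chi-\chi_T}\big[2y_T-Y_2(\chi_T)\big]-\int_\chi^{\chi_T}e^{\chi-\chi'}\Gamma_1\,d\chi'.\end{aligned}\tag{17}$$

Here $Y_2(\chi_T)$ stands for the right side of the first line at the tip. We take $Y_2(a_\pm)$ from the relaxed solution, and $Y_2(a_0)=0$.

We integrate along straight segments. Those that start at $a$ have bounded slope and go to the right. Those that end at the tip satisfy $\operatorname{Re}(\chi_T-\chi)\ge c\varepsilon|\chi_T-\chi|^2$, by strict convexity. The exponential kernels thus have integral $O(1)$, except within a small multiple of $1/\varepsilon$ from the tip. There the integral is $O(\varepsilon^{-1/2})$, and $\delta$ is of order $1/\varepsilon$. Since $\delta$ is Lipschitz, both integrals map $O(\delta^{-l})$ to $O(\delta^{1/2-l})$.

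Equation (17) is therefore a contraction, with factor $O(R^{-1/2})$, on analytic functions with

$$|y|+|\eta|\le C\delta^{-3/2}.\tag{18}$$

We call the three solutions $t^+$, $t^0$ and $t^-$. The same kernel bounds hold for paths along the curved side of $A_\pm$. On that side both $t^\pm$ and the relaxed solution satisfy Eq. (17), so they coincide. In particular all three solutions have the same value at the tip, and $t^+$ and $t^-$ have the same derivative there.

We shall also use the homogeneous linear system obeyed by the difference $(\hat y,\hat\eta)$ of two solutions that satisfy Eq. (18). The substitution

$$\big(\hat y,\ \hat\eta+\tfrac38b\hat y\big)=P^{1/8}(Z_1,Z_2)\tag{19}$$

reduces it to $Z_1'=Z_2$, $Z_2'=Z_1$, up to a matrix of size $O(\delta^{-3/2})$, which is integrable. By Levinson's theorem [13], on horizontal and vertical rays it has a basis of solutions with $\hat y\sim\pm\hat\eta\sim P^{1/8}e^{\pm\chi}$.

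We now examine the turning points. For bounded $\xi=\chi-\chi_\pm$ we have $k\to0$, $Q/P\to1$ and, by Eq. (7), $b\to4/(7\xi)$. Equation (16) tends to

$$1+y=\big[1-2\mathcal L(1+y)\big]^{-1/2},\qquad\mathcal L=\partial_\xi^2-\frac1{7\xi}\partial_\xi+\frac{12}{49\xi^2}.\tag{20}$$

This is a form of the inner equation of Ref. [4]. Consider the region $\operatorname{Im}\xi+|\operatorname{Re}\xi|\ge R_0$, with $R_0$ large. Use Eq. (17) with its end points at infinity, in the directions $3\pi/4$ and $\pi/4$. It gives a unique solution $y^\uparrow=O(\xi^{-2})$ in this region. By Eq. (19), any solution that obeys Eq. (18) on an upward vertical ray equals $y^\uparrow$. We put $y^\downarrow(\xi)=\overline{y^\uparrow(\bar\xi)}$.

The two solutions differ, by a familiar positivity argument. Uniqueness gives $y^\uparrow(-\bar\xi)=\overline{y^\uparrow(\xi)}$. If $y^\uparrow$ were real on the positive axis, it would then be real on the negative axis too, and by reflection analytic at infinity. However, the only formal solution of Eq. (20) is a series $\sum_{l\ge1}y_l\xi^{-2l}$. The operator $\mathcal L$ and the binomial series both preserve positive coefficients. Hence $y_1=12/49$ and $y_{l+1}\ge4l^2y_l$, and the series diverges.

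So $y^\uparrow-y^\downarrow$ is a nonzero decaying solution of the linear system. By Eq. (19),

$$y^\uparrow-y^\downarrow\sim S_0\,\xi^{1/14}e^{-\xi},\qquad\xi\to+\infty,$$

where $S_0$ is imaginary and nonzero. The difference of the corresponding functions $\eta$ has the opposite sign.

Seen from $\chi_+$, the sets $A_+$ and $A_0$ tend to sectors with vertex $R$. The first contains upward vertical rays and the second downward ones. By Eq. (18), Montel's theorem and uniqueness, $y^+\to y^\uparrow$ and $y^0\to y^\downarrow$ there. The convergence includes $\eta$, and holds up to the vertex since Eq. (16) bounds the derivatives. Likewise, near $\chi_-$ we have $y^-\to y^\downarrow$ and $y^0\to y^\uparrow$.

We can now compute $\beta$. On the segment from $e_\pm$ to $\chi_T$, the difference $D=t^\pm-t^0$ satisfies

$$d_0D_{zz}=VD-G^\pm_z,\qquad V=\frac{t^\pm+t^0}{2(t^\pm t^0)^2}=P^{3/2}\big[1+O(\delta^{-3/2})\big].$$

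The substitution (19) applies to the homogeneous equation. Integrating from $e_\pm$, in the direction of growth, we get a solution $\psi_\pm$ with $\psi_\pm(\chi_T)=1$ and

$$\psi_\pm\simeq P^{-3/8}e^{\chi-\chi_T},\qquad\varepsilon\,\partial_z\psi_\pm\simeq-P^{3/8}e^{\chi-\chi_T}.$$

Until Eq. (22), $\simeq$ denotes a relative error whose upper limit along the sequence (4) tends to zero as $R\to\infty$.

Let $J_\pm$ be the value of the Wronskian $d_0(D_z\psi_\pm-D\,\partial_z\psi_\pm)$ at $e_\pm$. At the tip $D=0$ and $D_z$ is the same for both signs, so the two Wronskians agree there. This gives the exact identity

$$J_--J_+=\int_{\chi_T}^{e_+}\psi_+\,dG^+-\int_{\chi_T}^{e_-}\psi_-\,dG^- .\tag{21}$$

The integrands decay exponentially away from the tip. Near the tip $e^{\chi-\chi_T}\to e^{i\sigma/N}$, and both paths tend to the positive imaginary $\sigma$ axis. Rotating them to the two real half-axes shows that the right side is $\simeq\varepsilon\ell(\beta)$.

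On the left side, the inner limit and Eq. (7) give

$$J_\pm\simeq2\varepsilon P^{-1/8}(y^\pm-y^0)e^{\chi-\chi_T}\Big|_{e_\pm}\simeq\pm2\varepsilon S_0\Big(\frac{8\lambda}{7\varepsilon E_\pm}\Big)^{1/14}e^{\chi_\pm-\chi_T}.$$

We define the solvability function of finger $j$ as

$$\Lambda_j=\frac{(-1)^{n_j}}{4S_0}\Big(\frac{7\varepsilon}{8\lambda}\Big)^{1/14}(E_+E_-)^{1/28}\,e^{\chi_T-(\chi_++\chi_-)/2}\,\ell(\beta).$$

It is continuous in $\zeta$, independent of $R$, and zero only if the multipliers of finger $j$ vanish. Inserting Eq. (8) in Eq. (21) and letting $R\to\infty$ after the limit (4), we obtain

$$\Lambda_j=\sin\pi\zeta_j+o(1),\qquad\text{uniformly in }\zeta.\tag{22}$$

For any fixed $\vartheta\le\frac14$, the map $\zeta_j\mapsto\zeta_j-\Lambda_j/\pi$ therefore eventually sends the polydisc $|\zeta_j|\le\vartheta$ into itself. By Brouwer's theorem it has a fixed point, and there all the multipliers vanish.

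Suppose that the cyclic sequence $(n_j)$ is invariant under a reflection $j\mapsto j'$. Every step of the construction commutes with the corresponding reflection of the disc, which sends $\zeta_j$ and $\Lambda_j$ to $\bar\zeta_{j'}$ and $\bar\Lambda_{j'}$. Brouwer's theorem on the subset $\zeta_{j'}=\bar\zeta_j$ then gives a mirror symmetric solution. For it $P(0)$ is real and $\tau=0$.

Finally we add the $N$ equations (8). The periods sum to $2\pi i$ times the residue of Eq. (5) at $w=0$. In passing from finger $j-1$ to finger $j$ through the cylinder, $\arg(\chi-\chi(w_j))$ decreases by $2\pi$. By Eq. (7) so does $\arg E$, and the logarithms sum to $2\pi iN$. Hence

$$e^{i\tau}P(0)^{3/4}=\varepsilon\sum_j\Big(n_j+\frac47+\zeta_j\Big).$$

Together with Eq. (2), this gives $\arg P(0)=O(1/M)$ and $2\lambda-1=|P(0)|[1+O(M^{-2})]$. We have proved the following.

**Theorem.** *Fix $N\ge1$, $c>0$ and $0<\vartheta\le\frac14$. There are $M_0$ and $\varepsilon_0>0$ with the following property. Take any integers $n_j\ge cM$ with sum $M\ge M_0$, and any $d_0>0$ with $M\sqrt{d_0}\le\varepsilon_0$. Then the Saffman-Taylor problem has a smooth stationary solution with $N$ fingers per period. It lies within $O(d_0)$ of a solution $z_0$ of Eq. (2) that satisfies Eq. (8) with $|\zeta_j|\le\vartheta$, and*

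$$\left|\frac{(2\lambda-1)^{3/4}}{\sqrt{d_0}}-\sum_{j=1}^N\Big(n_j+\frac47\Big)\right|\le\vartheta,\qquad|\tau|\le C\,\frac{2\lambda-1}{M}.\tag{23}$$

*If the cyclic sequence $(n_j)$ has a reflection symmetry, the solution can be chosen with that symmetry and with $\tau=0$.*

A state determines $P$ up to a rotation of the disc. The polygonal line is then singled out as the boundary of the largest cylinder of the model, and Eq. (8) returns the $n_j$. Sequences that are not cyclic shifts of each other therefore give different states, and only a constant sequence can give a uniform array. At a given small $d_0$ there are at least of order $d_0^{-N/2}$ states.

For a sequence $(n_1,\dots,n_K,n_K,\dots,n_1)$ the mirror lines run along two fjords and can be replaced by rigid walls. This gives $K$ fingers with independent integers in an ordinary channel. For $N=1$, Eq. (23) is the known high branch law with its constant $4/7$ [4].

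The relative widths $p_j$ follow from the increase of $\arg P$ by $2\pi$ along each finger. On the circle $\partial_\phi\arg P=N+2\operatorname{Re}(e^{-i\phi}\sum w_i)+O(r^2)$. So for $N\ge2$,

$$p_j=\frac1N-\frac{2r}{\pi N}\sin\frac\pi N\,\operatorname{Re}\Big(e^{-2\pi i(j-1)/N}\sum_iu_i\Big)+O(r^2),\qquad r=M^{4/(3N)}d_0^{2/(3N)}.\tag{24}$$

The limit of $\sum u_i$ is a real analytic function of the ratios $\nu_j$, and it is not identically zero. To see this, add a small term in $u^l$, with $1\le l\le N-1$, to $q=u^N+1$. To first order it changes $F(u_i)$ by a nonzero multiple of $u_i^l$, so it excites exactly one Fourier mode of the sequence $(L_j)$. Thus $\sum u_i$, which is minus the coefficient of $u^{N-1}$, is to first order a nonzero multiple of $\sum_j\nu_je^{2\pi ij/N}$. The exponent $2/(3N)$ is therefore attained for generic ratios.

For two fingers the spectrum is explicit. Every pair $(n_1,n_2)$ is invariant under reflection in the finger axes, so we obtain the symmetric configurations of Ref. [9]. Let $n_1\le n_2$, and let $p$ be the relative width of the second finger in $z_0$. The zeros of $P$ are $\sqrt{2\lambda-1}\,e^{\pm i\gamma}$, and the equation $P=-1$ gives $\sqrt{2\lambda-1}\cos\gamma=-\lambda\cos p\pi$.

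In the model $q=u^2-2u\cos\gamma+1$, so $dL_1/d\gamma=\frac32\sin\gamma\int q^{-1/4}du$. Integration along the chord between the zeros shows that this is proportional to $\sin^{3/2}\gamma$. Also $L_1$ goes from $0$ to $2\pi i$ as $\gamma$ goes from $0$ to $\pi$, and $\arg E_\pm=\pm(\gamma+\pi/2)+o(1)$. Equations (8) and (23) become

$$\frac{(2\lambda-1)^{3/4}}{\sqrt{d_0}}\simeq n_1+n_2+\frac87,\qquad\Big(n_1+n_2+\frac87\Big)I(\gamma)\simeq n_1+\frac{15}{28}+\frac\gamma{14\pi},\tag{25}$$

$$I(\gamma)=\int_0^\gamma\sin^{3/2}\theta\,d\theta\Big/\int_0^\pi\sin^{3/2}\theta\,d\theta .$$

The absolute errors are $o(1)$ in the first relation and $o(1)+O(M(2\lambda-1))$ in the second. For fixed large integers $n_1\ne n_2$, this proves the predicted laws $\lambda-\frac12\sim d_0^{2/3}$ and $|p-\frac12|\sim d_0^{1/3}$.

The conditions of Ref. [9] are $(2\lambda-1)^{3/4}/\sqrt{d_0}=n$ and $S=(m-\frac12)/n$, with integers $n$ and $m$. Their hypergeometric function $S$ equals $I/2$, its argument being $\cos^2\gamma$. The first condition agrees with Eq. (25) up to a shift of $1/7$. In the second, $S$ must be replaced by $2S$, and the constant $\frac12$ by an offset that depends on $\gamma$. The factor of two can be checked on equal fingers, for which $n_1=n_2$ requires $I(\pi/2)=\frac12$. At a given filling fraction the unequal states are thus twice as dense as was predicted.

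The theorem has limits. It requires large and comparable integers, and we have not estimated $M_0$, so the lowest modes of Ref. [9] remain unproved. We have not shown that each sequence gives only one state, nor that the drift of an asymmetric array is nonzero. Nor have we studied stability. We expect these states to be unstable, so that they would affect finger competition as the saddle points discussed in Refs. [8,9].

In conclusion, surface tension does not force fingers that travel together to be equal. It imposes one quantization condition on each finger, and the filling fraction depends, to the accuracy of Eq. (23), only on the sum of the integers. The differences in width vanish more slowly with $d_0$ as the number of fingers grows.

---

[1] P. G. Saffman and G. I. Taylor, Proc. R. Soc. London A **245**, 312 (1958).

[2] J. W. McLean and P. G. Saffman, J. Fluid Mech. **102**, 455 (1981); J.-M. Vanden-Broeck, Phys. Fluids **26**, 2033 (1983).

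[3] B. I. Shraiman, Phys. Rev. Lett. **56**, 2028 (1986); D. C. Hong and J. S. Langer, *ibid.* **56**, 2032 (1986); S. Tanveer, Phys. Fluids **30**, 1589 (1987); S. J. Chapman, Eur. J. Appl. Math. **10**, 513 (1999).

[4] R. Combescot, T. Dombre, V. Hakim, Y. Pomeau and A. Pumir, Phys. Rev. Lett. **56**, 2036 (1986); Phys. Rev. A **37**, 1270 (1988).

[5] X. Xie and S. Tanveer, Arch. Ration. Mech. Anal. **166**, 219 (2003). For the analogue with kinetic undercooling see X. Xie, arXiv:1610.00076.

[6] V. Baroncini, C. García and E. García-Juárez, arXiv:2612.22766 (2026).

[7] G. L. Vasconcelos, arXiv:1501.01051 (2015), and references therein.

[8] F. X. Magdaleno and J. Casademunt, Phys. Rev. E **57**, R3707 (1998); E. Pauné, M. Siegel and J. Casademunt, *ibid.* **66**, 046205 (2002).

[9] F. X. Magdaleno and J. Casademunt, Phys. Rev. E **60**, R5013 (1999). We compare with the formulas of arXiv:cond-mat/9909225.

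[10] R. Combescot and T. Dombre, Phys. Rev. A **38**, 2573 (1988).

[11] K. Strebel, *Quadratic Differentials* (Springer, Berlin, 1984).

[12] L. V. Ahlfors, *Lectures on Quasiconformal Mappings* (Van Nostrand, Princeton, 1966). Quasiconformal maps of the sphere that fix three points converge to the identity when their maximal dilatation tends to one.

[13] E. A. Coddington and N. Levinson, *Theory of Ordinary Differential Equations* (McGraw-Hill, New York, 1955), Chap. 3, Sec. 8. An integrable perturbation of a constant linear system with distinct eigenvalues has solutions asymptotic to each of the unperturbed exponential solutions.
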